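\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sat}{\mathcal S}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\LG}{{}^L\overline{G}}
\newcommand{\LT}{{}^L\overline{T}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}

\title[The unramified correspondence for covering groups]
{A Short Proof of the Unramified Langlands Correspondence\\
for Brylinski-Deligne extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
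We give a short proof of the local Langlands correspondence for covers of
split tori and for unramified genuine representations of Brylinski-Deligne
covers of split reductive groups, in the generality stated by Gan and Gao.
The Satake isomorphism for the cover is proved along the way. Its two main
steps are a conjugation in $\SL_2$ and an inequality between minors, so that
orbital integrals, intertwining operators and Iwahori-Hecke algebras are not
needed. Compatibility with the Weyl group action on the L-group is read off
from a single formula.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\G$ be a split connected reductive group over a nonarchimedean local
field $F$, and let $K=\G(\OO)$ be the standard hyperspecial subgroup of
$G=\G(F)$. By a theorem of Satake \cite{S}, as interpreted by Langlands, the
irreducible representations of $G$ with a $K$-fixed vector are classified by
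the semisimple conjugacy classes of the dual group. This is the case of the
local Langlands correspondence (LLC) on which the definition of automorphic
L-functions rests. We are concerned with its analog for covering groups.

\subsection{\bf Covering groups.}
A central extension of $\G$ by $\mathbb K_2$, in the sense of Brylinski and
Deligne \cite{BD}, gives rise to an extension $\Gb$ of $G$ by $\mu_n$, called
a BD cover. Weissman has attached to it an L-group $\LG$, which is an
extension of the Weil group $W_F$ by a complex reductive group $\Gb^\vee$.
Suppose that $n$ is prime to the residue characteristic and that
$s:K\to\Gb$ is a splitting. The unramified LLC of Gan and Gao
\cite[Theorem 9.3]{GG} consists of natural bijections
\[ \{\text{irreducible $s$-unramified genuine representations of $\Gb$}\} \]
\[ \updownarrow \]
\[ \{\text{$W$-orbits of $s$-unramified splittings of $\LT$}\} \]
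\[ \updownarrow \]
\[ \{\text{$\Gb^\vee$-orbits of $s$-unramified splittings of $\LG$}\}, \]
where $T$ is a split maximal torus and $W$ is the Weyl group. It builds on
the LLC for the covering torus $\Tb$ \cite[Theorem 8.1]{GG}, which holds over
any local field. Our references to \cite{GG} follow the numbering of the 2014
preprint.

\subsection{\bf Earlier proofs.}
There are two points of substance. The first is the Satake isomorphism for
$\Gb$, which is quoted in \cite{GG}. McNamara \cite[Theorem 10.1]{Mc} proved
it when $2n$ divides $q-1$, with $q$ the order of the residue field. He
obtained the Weyl invariance of the Satake transform from the intertwining
operators of the principal series. W.~W.~Li \cite[\S 3.2]{L} treated general
unramified covers by adapting the classical proof. That proof \cite{C} uses
orbital integrals for the invariance, and the Bruhat-Tits comparison of Cartan
and Iwasawa cells \cite[(4.4.4)]{BT1} for the bijectivity. For linear groups
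there are also short proofs by Savin \cite{Sa2} and Luo \cite{Lu}. These start
from Bernstein's presentation of the Iwahori-Hecke algebra, whose counterpart
for covers is itself a considerable result (see \cite{Sa1,Mc}).

The second point is that the LLC for $\Tb$ respects the action of $W$. This
is used tacitly in the preprint \cite{GG}. It needs proof, since the two
actions come from conjugation in two different groups, $\Gb$ and $\LG$.
Weissman \cite{W2} carries out the comparison for an L-group defined by means
of gerbes, which he identifies in \cite{W3} with the L-group of \cite{GG}.
His work includes quasi-split groups, which are considered neither in
\cite{GG} nor here.

\subsection{\bf Goals of this paper.}
We prove both theorems (Theorems \ref{T:tori} and \ref{T:main}), together with
the Satake isomorphism (Theorem \ref{T:satake}). The statements are known,
and our contribution is to the proof, which is shortened in four places.

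\begin{itemize}
\item[(i)] The Weyl invariance of the Satake transform follows from an
identity which holds before one integrates. For $t$ central in $\Tb$ and a
simple reflection $r_\alpha$, the elements $t\,x_\alpha(u)$ and
$r_\alpha(t)\,x_\alpha(\alpha(t)u)$ are conjugate by an explicit element of
$K$ (Lemma \ref{L:conj}).
\vskip 3pt

\item[(ii)] The comparison of Cartan and Iwasawa cells is replaced by an
inequality between the minors of a triangular matrix (Lemma \ref{L:minors}).
\vskip 3pt

\item[(iii)] The support of the genuine Hecke algebra is determined by the
fact that parabolic subgroups are self-normalizing (Lemma \ref{L:support}).
No cocycle on $G$ is computed.
\vskip 3pt

\item[(iv)] We regard the second BD invariant as a group of lifted
cocharacters, which may be evaluated at points of $F^\times$. The parameter of
a genuine character is its composite with evaluation, and a simple reflection
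acts by the same formula on both sides (Lemma \ref{L:weyl}). All BD covers are
thus treated at once, without fair bisectors, Weil indices or gerbes.
\end{itemize}

Several of the underlying ideas are borrowed. The plan of proving invariance
and then triangularity is Satake's, and (i) is a pointwise, rank one form of
the orbital integral argument. In (ii) we use the theory of elementary
divisors, which is the traditional tool for $\GL_d$ (cf.\ \cite{Ma}). The
statement of (iii) is due to McNamara and Li. In (iv), the description of the
BD invariant comes from \cite[\S 3]{BD}, and the formula for the parameter is
that of \cite[\S 6.1]{GG}, written without coordinates.

The results we quote are stated where they are used. Apart from what is needed
to define $\Gb$ and $\Gb^\vee$, they are standard facts about the Hilbert
symbol, linear reductive groups and smooth representations.

\section{\bf BD Covering Groups}

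Let $F$ be a local field in which the group $\mu_n$ of $n$-th roots of unity
has order $n$. We fix an embedding $\mu_n\subset\C^\times$. A representation
is {\em genuine} if $\mu_n$ acts through this embedding. We write $(a,b)$ for
the $n$-th Hilbert symbol, a perfect skew-symmetric pairing on the finite
group $F^\times/F^{\times n}$.

Let $\G$ be a split connected reductive group over $F$. Fix a Borel subgroup
$\mathbb B=\T\mathbb U$ with $\T$ split, and a Chevalley system
$\{x_\alpha\}$. Let $Y$ be the cocharacter lattice of $\T$, let $\Delta$ be
the set of simple roots, and let $r_\alpha\in W$ be the reflection in
$\alpha$. Let $\overline{\G}$ be a central extension of $\G$ by $\mathbb K_2$
on the big Zariski site of $F$. Taking $F$-points and pushing out by the
Hilbert symbol gives the topological central extension $\Gb$ of $G$ by $\mu_n$
\cite[\S 10]{BD}.

\subsection{\bf Lifted cocharacters.}
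We need two facts from \cite[\S 3]{BD}.
\begin{itemize}
\item There is a bilinear form $D=\sum_i\xi_i\otimes\xi_i'$ on $Y$ such that
$\overline{\T}$ is $\T\times\mathbb K_2$ with the cocycle
$\prod_i\{\xi_i(t),\xi'_i(t')\}$.
\item The sections of $\mathbb K_2$ over
$\G_m={\rm Spec}\,F[\tau^{\pm1}]$ which are trivial at $\tau=1$ are the
symbols $\{b,\tau\}$ with $b\in F^\times$.
\end{itemize}
The first BD invariant is the $W$-invariant quadratic form $Q(y)=D(y,y)$. Set
$B_Q(y,y')=D(y,y')+D(y',y)$.

Let $\EE$ be the group of those $e\in\overline{\T}(F[\tau^{\pm1}])$ which are
trivial at $\tau=1$ and lie over a cocharacter $y_e\in Y$. Its elements are
the pairs $(y(\tau),\{b,\tau\})$. Thus $\EE$ is an extension of $Y$ by
$F^\times$, with commutator $(-1)^{B_Q}$. Since $\{b,\tau\}$ has residue $b$,
it is canonically the second BD invariant, as defined in \cite[\S 2.2]{GG}.

For $a\in F^\times$, evaluation at $\tau=a$ is a homomorphism
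\[ \EE\longrightarrow\Tb,\qquad e\mapsto e(a), \]
which sends $b\in F^\times$ to $(b,a)\in\mu_n$. The element $e(a)$ depends
continuously on $a$, and the cocycle gives
\begin{equation}\label{E:mult}
e(a)\,e(a')=e(aa')\,(a,a')^{Q(y_e)},
\end{equation}
\begin{equation}\label{E:comm}
[e(a),e'(a')]=(a,a')^{B_Q(y_e,y_{e'})}.
\end{equation}

\subsection{\bf Root subgroups.}
Each $x_\alpha$ lifts canonically to a homomorphism $\G_a\to\overline{\G}$
\cite[\S 11]{BD}, which we again call $x_\alpha$. The cover $\Gb$ splits
continuously over $U$ \cite[Appendix I]{MW}, and we regard $U$ as a subgroup
of $\Gb$. Since $F$ is $n$-divisible, a group generated by root subgroups has
no nontrivial homomorphism to $\mu_n$, and so has at most one splitting. All
these splittings are therefore compatible with each other and with
conjugation.

In the cover, put
\[ w_\alpha(c)=x_\alpha(c)\,x_{-\alpha}(-c^{-1})\,x_\alpha(c),\qquad
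   h_\alpha(c)=w_\alpha(c)\,w_\alpha(1)^{-1}. \]
Then $w_\alpha(1)^{-1}=w_\alpha(-1)$, and $h_\alpha(c)$ lies over
$\alpha^\vee(c)$. For $t\in\Tb$, conjugating each factor gives
$t^{-1}w_\alpha(1)\,t=w_\alpha(\alpha(t)^{-1})$. Hence
\begin{equation}\label{E:reflect}
w_\alpha(1)\,t\,w_\alpha(1)^{-1}=t\cdot h_\alpha(\alpha(t)^{-1}).
\end{equation}

\subsection{\bf The center of $\Tb$.}
Let $Z$ be the center of $\Tb$. The Weyl group acts on $Z$ by conjugation, and
$r_\alpha$ is induced by any one of the elements $w_\alpha(c)$. Put
\[ Y_{Q,n}=\{y\in Y: B_Q(y,Y)\subset n\Z\}, \]
and let $\EE_{Q,n}$ be its preimage in $\EE$. Note that
$\EE_{Q,n}/F^{\times n}$ is abelian. The next lemma is well known
(cf.\ \cite{W1}).

\begin{lemma}\label{L:center}
The group $Z$ is open and of finite index in $\Tb$. It is generated by $\mu_n$
and the elements $e(a)$ with $e\in\EE_{Q,n}$ and $a\in F^\times$.
\end{lemma}

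\begin{proof}
These elements are central by (\ref{E:comm}). Since $nY\subset Y_{Q,n}$, the
first assertion follows. Choose bases $\{y_i\}$ and $\{y'_j\}$ of $Y$ with
$B_Q(y_i,y'_j)=d_i\delta_{ij}$, and write $g_i=\gcd(d_i,n)$ and $m_i=n/g_i$.
Then $m_iy_i\in Y_{Q,n}$. If $\prod_i y_i(a_i)$ has central lifts, then
$a_i^{d_i}\in F^{\times n}$ by (\ref{E:comm}), and so
$a_i^{g_i}\in F^{\times n}$. Therefore
$a_i\in\mu_{g_i}F^{\times m_i}=F^{\times m_i}$, as required.
\end{proof}

\section{\bf Dual and L-Groups}

\subsection{\bf Dual group.}
Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The invariance of $B_Q$ under
$r_\alpha$ gives $B_Q(\alpha^\vee,y)=Q(\alpha^\vee)\langle\alpha,y\rangle$.
Hence $n_\alpha\alpha^\vee\in Y_{Q,n}$, and $n_\alpha$ divides
$\langle\alpha,y\rangle$ for all $y\in Y_{Q,n}$. The dual group $\Gb^\vee$ of
\cite{FL,Mc} is the connected complex reductive group with maximal torus
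$\Tb^\vee=\Hom(Y_{Q,n},\C^\times)$, roots $n_\alpha\alpha^\vee$ and coroots
$\alpha/n_\alpha$. Its Weyl group is $W$.

For $\alpha\in\Delta$, let
\[ e_\alpha=h_\alpha(\tau^{n_\alpha})\in\EE_{Q,n}. \]
These elements lie over the simple roots $n_\alpha\alpha^\vee$ of $\Gb^\vee$.
As $n$ divides $Q(n_\alpha\alpha^\vee)$, the map
$a\mapsto e_\alpha(a)=h_\alpha(a^{n_\alpha})$ is a homomorphism
$F^\times\to Z$, by (\ref{E:mult}).

\subsection{\bf L-group.}
Write $\gamma\mapsto a_\gamma$ for the reciprocity map $W_F\to F^\times$. The
group $\LT$ consists of the pairs $(\gamma,\psi)$, where $\gamma\in W_F$ and
$\psi:\EE_{Q,n}\to\C^\times$ is a character satisfying
\[ \psi(b)=(b,a_\gamma)\qquad\text{for } b\in F^\times. \]
The product is
\[ (\gamma,\psi)(\gamma',\psi')=
   \bigl(\gamma\gamma',\
   e\mapsto\psi(e)\,\psi'(e)\,(a_\gamma,a_{\gamma'})^{Q(y_e)}\bigr). \]
The last factor is a character of $\EE_{Q,n}$ with values $\pm1$, because
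$Q$ is additive modulo $n$ on $Y_{Q,n}$ and $2Q(Y_{Q,n})\subset n\Z$. We give
$\psi$ the topology of pointwise convergence. The fiber over $\gamma=1$ is the
central subgroup $\Tb^\vee$.

Let $E\subset\LT$ be the subgroup defined by $\psi(e_\alpha)=1$ for all
$\alpha\in\Delta$. It maps onto $W_F$, since $\EE_{Q,n}/F^{\times n}$ is
abelian, the $n_\alpha\alpha^\vee$ are linearly independent, and $\C^\times$
is divisible. The kernel is the center $Z(\Gb^\vee)$. The L-group is the
pushout
\[ \LG=(\Gb^\vee\times E)/Z(\Gb^\vee)\ \supset\
   (\Tb^\vee\times E)/Z(\Gb^\vee)=\LT. \]
In particular, $E$ centralizes $\Gb^\vee$.

This is Weissman's construction, as given in \cite[\S 5.2]{GG}. Indeed, $E$ is
the pullback to $W_F$ of the Baer sum $E_1+E_2$ considered there: the
characters $\psi$ with $\psi(e_\alpha)=1$, multiplied in the ordinary way,
form $E_2$, and the extra sign is the cocycle of $E_1$.

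A {\em splitting} of $\LT$ or $\LG$ is a continuous homomorphic section of the
projection to $W_F$. As usual for L-parameters, we require its values to be
semisimple, meaning that their components in $\Gb^\vee$ are semisimple. This
convention is implicit in \cite{GG}, and is needed already for $\GL_2$ with
$n=1$.

\subsection{\bf Weyl action.}
The group $W$ acts on $\LT$ through conjugation by the normalizer of
$\Tb^\vee$ in $\Gb^\vee$. For $\alpha\in\Delta$ and $e\in\EE_{Q,n}$, put
\[ e^\alpha=e\cdot e_\alpha^{-m},\qquad
   m=\langle\alpha,y_e\rangle/n_\alpha. \]
This element lies over $r_\alpha(y_e)$.

\begin{lemma}\label{L:weyl}
The reflection $r_\alpha$ acts on $Z$ and on $\LT$ by
\[ r_\alpha(e(a))=e^\alpha(a)\qquad\text{and}\qquad
   r_\alpha(\gamma,\psi)=(\gamma,\ e\mapsto\psi(e^\alpha)). \]
\end{lemma}

\begin{proof}
The first formula is (\ref{E:reflect}), since
$h_\alpha(a^{-n_\alpha m})=e_\alpha(a)^{-m}$. For the second, write
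$\psi=z\psi_0$ with $z\in\Tb^\vee$ and $(\gamma,\psi_0)\in E$. As $W$ fixes
$E$ pointwise, the transformed character sends $e$ to
$z(r_\alpha y_e)\,\psi_0(e)$. This equals $\psi(e^\alpha)$, because
$\psi_0(e_\alpha)=1$.
\end{proof}

\section{\bf LLC for Covering Tori}

For a genuine character $\chi$ of $Z$, define
\begin{equation}\label{E:rho}
\rho_\chi(\gamma)=\bigl(\gamma,\ e\mapsto\chi(e(a_\gamma))\bigr)\in\LT.
\end{equation}
By (\ref{E:mult}), $\rho_\chi$ is a splitting of $\LT$. An irreducible genuine
representation $\pi$ of $\Tb$ has a central character $\chi_\pi$, and is
finite-dimensional since $Z$ has finite index.

\begin{thm}\label{T:tori}
The map $\pi\mapsto\rho_{\chi_\pi}$ is a $W$-equivariant injection
\[ \{\text{irreducible genuine representations of $\Tb$}\}
   \hookrightarrow\{\text{splittings of $\LT$}\}. \]
Its image is a single orbit of $\Hom(W_F,T^\vee)$, where
$T^\vee=\Hom(Y,\C^\times)$ acts through the restriction map
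$T^\vee\to\Tb^\vee$.
\end{thm}

\begin{proof}
An element $t\notin Z$ is conjugate to $\zeta t$ for some $\zeta\ne1$ in
$\mu_n$. The trace of $\pi$ therefore vanishes outside $Z$, and $\chi_\pi$
determines $\pi$ by the linear independence of irreducible characters. Every
genuine $\chi$ occurs, in any constituent of the representation induced from
it. The map $\chi\mapsto\rho_\chi$ is injective by Lemma \ref{L:center} and
equivariant by Lemma \ref{L:weyl}.

Any two genuine characters of $Z$ differ by the restriction of a character
$\lambda$ of $T$. Twisting by $\lambda$ multiplies $\rho_\chi$ by
$\gamma\mapsto(y\mapsto\lambda(y(a_\gamma)))$, and by class field theory these
maps exhaust $\Hom(W_F,T^\vee)$.
\end{proof}

\section{\bf Satake Isomorphism}

From now on $F$ is nonarchimedean, with ring of integers $\OO$, uniformizer
$\varpi$, and residue field $\kappa$ of order $q$ and characteristic
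$p\nmid n$. The Hilbert symbol is then trivial on
$\OO^\times\times\OO^\times$, and $(\varpi,\OO^\times)=\mu_n$. The Chevalley
system determines a reductive model of $\G$ over $\OO$. We suppose that a
splitting $s$ over $K=\G(\OO)$ is given, and use it to regard $K$ and
$T^0=\T(\OO)$ as subgroups of $\Gb$. Since $\OO$ is $n$-divisible, $s$ agrees
with the canonical splitting on each $x_\alpha(\OO)$.

Let $Y^-$ be the set of $y\in Y$ with $\langle\alpha,y\rangle\le0$ for all
$\alpha\in\Delta$. We shall use the Iwasawa and Cartan decompositions
\cite[\S 3.3]{T}:
\[ G=BK=\bigsqcup_{y\in Y^-}K\,y(\varpi)\,K. \]
For each $y\in Y$, fix a lift $t_y\in\Tb$ of $y(\varpi)$.

\subsection{\bf Hecke algebras.}
Let $\HH(\Gb)$ be the convolution algebra of compactly supported
$K$-bi-invariant functions on $\Gb$ with $f(\zeta g)=\zeta^{-1}f(g)$ for
$\zeta\in\mu_n$. Define $\HH(\Tb)$ in the same way, using $T^0$. The Haar
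measures on $G$, $T$ and $U$ give volume $1$ to the groups of $\OO$-points.

By (\ref{E:comm}), $t_y$ commutes with $T^0$ exactly when $y\in Y_{Q,n}$, and
in that case $t_y\in Z$. So the centralizer of $T^0$ in $\Tb$ is $ZT^0$. Any
other $t\in\Tb$ is $T^0$-conjugate to some $\zeta t\neq t$, so functions in
$\HH(\Tb)$ are supported on $ZT^0$. The group
\[ A=ZT^0/T^0=Z/(Z\cap T^0) \]
is an abelian extension of the lattice $Y_{Q,n}$ by $\mu_n$. It inherits an
action of $W$, because $w_\alpha(1)\in K$. Thus $\HH(\Tb)$ is a Laurent
polynomial ring with an action of $W$. Its characters are the maps
$\phi\mapsto\sum_{y\in Y_{Q,n}}\phi(t_y)\chi(t_y)$, where $\chi$ runs over
\[ \Omega=\{\text{genuine characters of $A$}\}. \]
The set $\Omega$ is a torsor under $\Tb^\vee$.

Let $\delta(t)=\prod_{\alpha>0}|\alpha(t)|$. The Satake transform
$\Sat:\HH(\Gb)\to\HH(\Tb)$ is
\[ \Sat f(t)=\delta(t)^{1/2}\int_U f(tu)\,du. \]
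It is multiplicative. Indeed, the Iwasawa decomposition gives
\[ \int_U(f_1*f_2)(tu)\,du=
   \int_T\int_U f_1(t_1u_1)\int_U f_2(u_1^{-1}t_1^{-1}tu)\,du\,du_1\,dt_1, \]
and a translation in $u$ removes $u_1^{-1}$ from the inner integral.

\subsection{\bf Weyl invariance.}
Fix $\alpha\in\Delta$, and let $K_\alpha\subset K$ be the subgroup generated
by $x_{\alpha}(\OO)$ and $x_{-\alpha}(\OO)$.

\begin{lemma}\label{L:conj}
Let $t\in Z$, and put $t'=r_\alpha(t)$ and $a=\alpha(t)$.
\begin{itemize}
\item[(i)] For every $u\in F$, the elements $t\,x_\alpha(u)$ and
$t'x_\alpha(au)$ are conjugate under $K_\alpha$.
\item[(ii)] For every $f\in\HH(\Gb)$, we have $\Sat f(t)=\Sat f(t')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $a=1$, then $t'=t$ by (\ref{E:reflect}). Otherwise write
$u=(a^{-1}-1)v$, so that
\[ t\,x_\alpha(u)=x_\alpha(v)\,t\,x_\alpha(-v),\qquad
   t'x_\alpha(au)=x_\alpha(-v)\,t'\,x_\alpha(v). \]
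For any $c\in F^\times$, the element
$k=x_\alpha(-v)\,w_\alpha(c)\,x_\alpha(-v)$ conjugates the first of these to
the second. If $v\in\OO$, take $c=1$. If $v\notin\OO$, take $c=v$, which gives
$k=x_{-\alpha}(-v^{-1})$. In both cases $k\in K_\alpha$.

(ii) Write $U=x_\alpha(F)\,V$, where $V$ is generated by the other positive
root subgroups. The group $K_\alpha$ normalizes $V$ and $V\cap K$, so it
preserves the Haar measure of $V$. Hence $\varphi(g)=\int_V f(gv)\,dv$ is
invariant under conjugation by $K_\alpha$. By (i),
\[ \int_F\varphi(t\,x_\alpha(u))\,du
   =|a|^{-1}\int_F\varphi(t'x_\alpha(u))\,du. \]
Since $\delta(t')^{1/2}=|a|^{-1}\delta(t)^{1/2}$, this is the assertion.
\end{proof}

Thus $\Sat$ takes values in $\HH(\Tb)^W$.

\subsection{\bf A basis of $\HH(\Gb)$.}
Put $\Lambda=Y^-\cap Y_{Q,n}$.

\begin{lemma}\label{L:support}
The space $\HH(\Gb)$ has a basis $\{f_y:y\in\Lambda\}$, where $f_y$ is
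supported on $\mu_nKt_yK$ and $f_y(t_y)=1$.
\end{lemma}

\begin{proof}
Let $y\in Y^-$ and $t=t_y$. On the open subgroup
$J=\{k\in K:t^{-1}kt\in\mu_nK\}$, define a character $c:J\to\mu_n$ by
$t^{-1}kt\in c(k)K$. The rule $\zeta ktk'\mapsto\zeta^{-1}$ is well defined
exactly when $c=1$. By the Cartan decomposition, it suffices to show that
$c=1$ if and only if $y\in Y_{Q,n}$.

The group $J$ contains $T^0$, and we have seen that $c$ is trivial on $T^0$
exactly when $y\in Y_{Q,n}$. Suppose that this holds. Since $y\in Y^-$, the
group $J$ also contains $\mathbb U(\OO)$. Let $K_1$ be the kernel of
$K\to\G(\kappa)$. As $p\nmid n$, the character $c$ is trivial on the pro-$p$
groups $\mathbb U(\OO)$ and $J\cap K_1$. So $c$ descends to the image of $J$
in $\G(\kappa)$, and its kernel there is a normal subgroup containing
$\mathbb B(\kappa)$. Every subgroup of $\G(\kappa)$ containing
$\mathbb B(\kappa)$ is its own normalizer \cite[Ch.~IV, \S 2.6]{Bou}. Hence
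$c=1$.
\end{proof}

\subsection{\bf Minors.}
Fix a closed embedding $\G\hookrightarrow\SL_d$ over $\OO$. (One has an
embedding in a general linear group by \cite[1.4.5]{BT2}, and may add the
inverse of its determinant.) For $g\in G$, let $M_i(g)$ be the largest
absolute value of an $i\times i$ minor of $g$, and put
\[ \ell(g)=\sum_{i=1}^d\log_qM_i(g)\in\Z. \]
This function is unchanged when $g$ is multiplied on either side by
$\GL_d(\OO)$. So it is $K$-bi-invariant and independent of the basis of
$\OO^d$. We pull it back to $\Gb$.

\begin{lemma}\label{L:minors}
Let $y\in Y^-$. Then $\ell(t_y)\ge0$, and $\ell(t_yu)>\ell(t_y)$ for all
$u\in U\smallsetminus\mathbb U(\OO)$.
\end{lemma}

\begin{proof}
Pick $y'\in Y$ on which all positive roots are negative. Choose a basis of
$\OO^d$ consisting of $\T$-weight vectors, with weights $\nu_1,\dots,\nu_d$
ordered so that the pairs $(\langle\nu_i,y\rangle,\langle\nu_i,y'\rangle)$ are
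lexicographically nondecreasing. Adding a positive root to a weight strictly
lowers its pair, so $U$ is upper unitriangular in this basis. Moreover,
\[ y(\varpi)={\rm diag}(b_1,\dots,b_d),\qquad |b_1|\ge\dots\ge|b_d|,
   \qquad b_1\cdots b_d=1. \]
Hence $M_i(t_y)=|b_1\cdots b_i|\ge1$.

For $j\ge i$, the minor of $y(\varpi)u$ with rows $1,\dots,i$ and columns
$1,\dots,i-1,j$ equals $b_1\cdots b_i\,u_{ij}$. Therefore
\[ M_i(t_yu)\ \ge\ M_i(t_y)\cdot\max_{j\ge i}|u_{ij}|. \]
Each of these maxima is at least $|u_{ii}|=1$, and one of them exceeds $1$ if
$u\notin\mathbb U(\OO)$.
\end{proof}

The three lemmas combine to give:

\begin{thm}\label{T:satake}
The map $\Sat:\HH(\Gb)\to\HH(\Tb)^W$ is an isomorphism of algebras.
\end{thm}

\begin{proof}
Let $R:\HH(\Tb)^W\to\bigoplus_\Lambda\C$ send $\phi$ to
$(\phi(t_z))_{z\in\Lambda}$. It is injective, since $\phi$ is supported on
$ZT^0$ and every $W$-orbit in $Y_{Q,n}$ meets $\Lambda$. So it suffices to
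show that $R\circ\Sat$ is bijective.

Let $y,z\in\Lambda$ with $\ell(t_z)\ge\ell(t_y)$. By Lemma \ref{L:minors},
$f_y(t_zu)=0$ for $u\notin\mathbb U(\OO)$. Hence
\[ \Sat f_y(t_z)=\delta(t_z)^{1/2}f_y(t_z), \]
which is nonzero exactly when $z=y$. Thus $R(\Sat f_y)$ is a nonzero multiple
of the coordinate vector indexed by $y$, plus a finite combination of
coordinate vectors with smaller $\ell$. Since the numbers $\ell(t_y)$ are
nonnegative integers, induction on $\ell$ shows that $R\circ\Sat$ is
bijective.
\end{proof}

\section{\bf LLC for Unramified Representations}

We keep the hypotheses of the previous section. A smooth representation $\pi$
of $\Gb$ is {\em $s$-unramified} if $\pi^K\ne0$. For $\gamma$ in the inertia
group $I_F$, the element $a_\gamma$ is a unit, and we put
\[ \rho_s(\gamma)=
   \bigl(\gamma,\ e\mapsto e(a_\gamma)\cdot s(y_e(a_\gamma))^{-1}\bigr)
   \in\LT, \]
the second component having values in $\mu_n$. Following \cite[\S 9.1]{GG}, a
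splitting of $\LT$ or $\LG$ is {\em $s$-unramified} if its restriction to
$I_F$ is $\rho_s$.

We shall use three standard facts.
\begin{itemize}
\item[(a)] The map $\pi\mapsto\pi^K$ is a bijection from the classes of
irreducible $s$-unramified genuine representations to the classes of simple
$\HH(\Gb)$-modules. This is \cite[\S 4.3]{BH}, restricted to the part on which
$\mu_n$ acts genuinely.
\item[(b)] If a finite group $W$ acts on a finitely generated commutative
$\C$-algebra $\mathcal A$, then the simple $\mathcal A^W$-modules are
one-dimensional, and they correspond by restriction to the $W$-orbits of
characters of $\mathcal A$.
\item[(c)] Each semisimple conjugacy class of $\Gb^\vee$ meets $\Tb^\vee$ in
exactly one $W$-orbit \cite[\S 6]{Bo}.
\end{itemize}

\begin{thm}\label{T:main}
The Satake transform, the map $\chi\mapsto\rho_\chi$ and the inclusion
$\LT\subset\LG$ induce bijections
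\[ \{\text{irreducible $s$-unramified genuine representations of $\Gb$}\} \]
\[ \updownarrow \]
\[ \{\text{$W$-orbits of $s$-unramified splittings of $\LT$}\} \]
\[ \updownarrow \]
\[ \{\text{$\Gb^\vee$-orbits of $s$-unramified splittings of $\LG$}\}. \]
\end{thm}

\begin{proof}
By Theorem \ref{T:satake}, (a) and (b), the first set is identified with
$\Omega/W$. Each $\chi\in\Omega$ is genuine and trivial on $T^0$, so
$\rho_\chi$ is $s$-unramified. Since $e(a)$ has image $\ord(a)\,y_e$ in
$A/\mu_n=Y_{Q,n}$, we have
\begin{equation}\label{E:twist}
\rho_{z\chi}(\gamma)=z^{\ord(a_\gamma)}\rho_\chi(\gamma)
\qquad\text{for } z\in\Tb^\vee.
\end{equation}

The $n_\alpha\alpha^\vee$ with $\alpha\in\Delta$ are linearly independent, so
there is $\chi_0\in\Omega$ with $\chi_0(e_\alpha(\varpi))=1$ for all
$\alpha\in\Delta$. For a unit $u$, the element $e_\alpha(u)$ lies in
$K_\alpha\cap\Tb\subset T^0$. As $a\mapsto e_\alpha(a)$ is a homomorphism,
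$\chi_0$ is trivial on $e_\alpha(F^\times)$. This says that
$\rho_0=\rho_{\chi_0}$ takes values in $E$. In particular, $\rho_0$
centralizes $\Gb^\vee$.

Dividing by $\rho_0$ now turns an $s$-unramified splitting into a homomorphism
on $W_F/I_F\cong\Z$. So the $s$-unramified splittings of $\LG$ are exactly the
maps
\[ \gamma\mapsto g^{\ord(a_\gamma)}\rho_0(\gamma),\qquad
   g\in\Gb^\vee\text{ semisimple}, \]
and those of $\LT$ are the ones with $g\in\Tb^\vee$. Conjugating the splitting
amounts to conjugating $g$, so (c) gives the second bijection. By
(\ref{E:twist}), $\chi\mapsto\rho_\chi$ is a bijection from $\Omega$ onto the
$s$-unramified splittings of $\LT$. It is $W$-equivariant by Lemma
\ref{L:weyl}, and this gives the first bijection.
\end{proof}

The character $\chi_0$ is a Weyl-invariant base point of the kind studied in
\cite{Sa1} and \cite[\S 6]{GG}. It is used only to verify bijectivity, and the
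maps in the theorem do not depend on it.

\section{\bf Examples}

We illustrate the formulas in rank one, with $n=2$ and $p$ odd. In both
examples $\Gb^\vee=\SL_2(\C)$.

\subsection{\bf The metaplectic cover of $\SL_2$.}
Here $Q(\alpha^\vee)=1$, $Y_{Q,2}=Y$ and $n_\alpha=2$. By (\ref{E:mult}),
$e_\alpha(\varpi)=h_\alpha(\varpi)^2\,(\varpi,\varpi)$. The condition on the
base point is therefore
\[ \chi_0(h_\alpha(\varpi))^2=(\varpi,\varpi). \]
Its two solutions differ by the central element $-1$ of $\Gb^\vee$. They are
customarily written as Weil indices, but the proof above needs only the
existence of a square root.

\subsection{\bf Covers of $\PGL_2$ with $Q=0$.}
This is the running example of \cite{GG}. One has $\EE=\Z\times F^\times$ and
$e_\alpha=(2,\eta)$ for some $\eta\in F^\times$. The coordinate $z=\psi(1,1)$
identifies $\LT$ with $W_F\times\C^\times$, and Lemma \ref{L:weyl} becomes
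\[ r_\alpha(\gamma,z)=\bigl(\gamma,\ z^{-1}(\eta,a_\gamma)\bigr). \]
This matches the action $\chi\mapsto\chi^{-1}\cdot(\eta,-)$ on genuine
characters found in \cite[\S 6.7]{GG}. Suppose that $\eta$ is a nonsquare
unit. Then the cover splits over $K$ but has no distinguished character in the
sense of \cite{GG}. The base point $\chi_0$ exists nevertheless, and
$\chi_0(\varpi)=\pm\sqrt{-1}$.

\end{document}
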